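# A sound and complete concurrent quantitative separation logic for fair schedulers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fesefeldt, Katoen and Noll gave a separation logic for concurrent probabilistic pointer programs and proved it sound for lower bounds on weakest liberal preexpectations. For the same language we give a thread-modular logic that is sound and complete for *total* expected values under *fair* scheduling. In particular, it proves almost-sure termination of every program that terminates almost surely under all fair schedulers, including programs that busy-wait. The same rules are complete for partial and total correctness under arbitrary schedulers. We also prove superlinearity in the presence of a resource invariant and fairness, answering a question of those authors.

## 1. Introduction

### Previous results

The main theorem of Fesefeldt, Katoen and Noll [1] is the soundness of a concurrent version of quantitative separation logic [3]. Their logic proves lower bounds on the weakest liberal preexpectation, which counts nontermination as success. Expectations are bounded by 1, resource invariants are Boolean, and termination must be established outside the logic. They ask whether their judgement can incorporate fairness and so support superlinearity directly. They also ask for quantitative invariants and for upper bounds.

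The strongest related results we know are the following.

- **Concurrent probabilistic logics.** Coneris [4] bounds error probabilities under all schedulers and allows error credits in invariants. It does not prove termination. The logic of Zilberstein, Silva and Tassarotti [5] proves almost-sure termination under unrestricted schedulers and explicitly leaves fair termination to future work.
- **Completeness.** Hostert et al. [6] prove completeness theorems for Iris-based logics. To our knowledge, none concerns probabilistic programs under fair scheduling.
- **Global methods.** Hart and Sharir [7] characterise the worst-case termination probability of a fixed finite set of processes under fair scheduling. Complete certificates are also known for probabilistic termination with unrestricted nondeterminism [8] and for ω-regular properties [9]. These methods work on the whole transition system and have no frame or parallel rule.
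- **Fair termination in separation logic.** Logics such as [10, 11] treat busy waiting, but not probability.

### What is new

Theorem 1 gives one proof system, with frame and parallel rules, that is sound and complete for lower bounds on:

1. total expected values of bounded postexpectations under fair schedulers;
2. total expected values of arbitrary nonnegative postexpectations, under strictly fair schedulers or under all schedulers, with no integrability condition;
3. the weakest liberal preexpectation of [1].

Item 1 is the main advance. We know of no earlier separation logic that proves fair almost-sure termination, even an incomplete one. Item 3 strengthens the soundness theorem of [1] to an exact characterisation. Theorem 6 gives superlinearity, and Proposition 7 shows that Boolean invariants can lose an exponential factor.

As in [1], assertions are arbitrary functions, so completeness is relative to inequalities between assertions. It is proved for whole programs. Fesefeldt's dissertation [2] also treats this subject. We have not been able to consult its text, and we do not claim quantitative invariants alone as new.

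We borrow several ideas: helpful threads [12], transfinite iteration for fair values [7], ordinal credits [13], ghost monoids [14], frames built into the semantics [15], auxiliary control variables [16], variables as resources [17], and proving termination by giving up arbitrarily little probability [18].

## 2. Programs

A *memory* σ is a finite partial map from variables and positive integer addresses to ℤ. There are countably many variables, and each expression depends on finitely many. Accessing anything outside dom σ is a *fault*. If σ contains the program's variables, this is the usual stack-and-heap model.

Programs are those of [1]:

$$C::=\ \downarrow\ \mid\ \mathit{prim}\ \mid\ \mathtt{if}\ b\ \mathtt{then}\ C\ \mathtt{else}\ C\ \mid\ C\,[p]\,C\ \mid\ \mathtt{while}\ b\ \mathtt{do}\ C\ \mid\ \mathtt{atomic}\{C\}\ \mid\ C;C\ \mid\ C\parallel C .$$

Here ↓ is the terminated program, and *prim* is an assignment, lookup, mutation, allocation or disposal. Atomic bodies contain no allocation and no ∥. We always simplify ↓;C to C, so in particular ↓;↓ is terminated. We write `diverge` for `while true do ↓`.

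**Moves.** The *basic commands* and their *continuations* are:

| Basic command B | Continuations K |
|---|---|
| *prim*, or ↓∥↓ | ↓ |
| conditional or probabilistic choice | the two branches |
| `while b do C` | ↓ and C;B |
| `atomic{C}` | ↓ and `diverge` |

A *move* of B at σ is a subprobability distribution on pairs (K,σ′), whose missing mass is the probability of a fault. Allocation has one move for each fresh block of addresses. Every other basic command has exactly one move, the standard one. For `atomic{C}`, this move gives (↓,σ′) the probability that C terminates in σ′, and gives (`diverge`,σ) the probability that C runs forever.

Moves are local:

**(L)** If μ is a move of B at σ⊎τ, there is a move ν of B at σ such that ν(K,σ′)>0 implies that σ′ and τ are disjoint and μ(K,σ′⊎τ) ≥ ν(K,σ′).

For allocation, choose the same block. Any other command except `atomic` either faults at σ or behaves identically on the two memories. For `atomic`, induction on nesting shows that every fault-free path of the body from σ lifts to σ⊎τ with at least the same probability.

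**Threads.** Threads are named by binary words, with ε the empty word. The program ↓ has no live thread, and a basic command has the single live thread ε. Otherwise

$$\mathrm{live}(C;D)=\mathrm{live}(C),\qquad \mathrm{live}(C_0\parallel C_1)=0\cdot\mathrm{live}(C_0)\cup1\cdot\mathrm{live}(C_1).$$

A move of a live thread t at a *configuration* (C,σ) is a move of its basic command, with the continuation substituted for that command. Distinct continuations give distinct programs. We use three immediate facts:

- Every C≠↓ has a live thread.
- Distinct live threads are incomparable in the prefix order.
- A live thread stays live when another thread moves without faulting.

We write μ(U) for Σ_c μ(c)U(c).

**Schedulers.** A scheduler chooses a live thread and one of its moves, depending on the history and possibly at random. All our proofs also work if schedulers must be deterministic, as in [1]. The *runs* of a scheduler are the maximal paths whose finite prefixes all have positive probability.

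A run is *fair* if it is finite, or if every thread that is live at some time moves at that time or later. Following [19], a scheduler is *fair* if almost all its runs are fair, and *strictly fair* if all its runs are fair.

Let F map memories to [0,∞]. The *payoff* of a run is F(σ′) if it ends in (↓,σ′), and 0 otherwise. Define

$$\mathrm{wp}_{\rm all}(C,F)(\sigma),\qquad \mathrm{wp}_{\rm fair}(C,F)(\sigma),\qquad \mathrm{wp}_{\rm strict}(C,F)(\sigma)$$

as the infimum of the expected payoff from (C,σ) over all, fair, and strictly fair schedulers respectively. For F≤1, define wlp(C,F) like wp_all, except that infinite runs pay 1.

## 3. The logic

### Assertions

Fix a partial commutative monoid of *ghost states*. Write g⇝g′ if g′h is defined whenever gh is.

A *resource* is a triple (σ,g,α) of a memory, a ghost state and a countable ordinal, called its *credit*. Resources compose by disjoint union, ghost product and the natural (Hessenberg) sum ⊕. This sum is commutative, associative and strictly increasing in each argument.

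An *assertion* maps resources to [0,∞]. We use 0·∞=0 and sup∅=0, and write [·] for an indicator. Let emp be the indicator of the unit resource, and put

$$\begin{aligned}
(X\star Y)(r)&=\sup_{r=r_1r_2}X(r_1)\,Y(r_2),\\
(\Diamond X)(\sigma,g,\alpha)&=\sup_{g\leadsto g'}X(\sigma,g',\alpha),\\
(\mathsf{pay}\,X)(\sigma,g,\alpha)&=\sup_{\beta<\alpha}X(\sigma,g,\beta).
\end{aligned}$$

A function on memories is read as an assertion that ignores ghost state and credit.

An *invariant* is a family ξ=(ξ_m) of assertions, indexed by a nonempty set M of *modes*. Put $\bar\xi=\sup_m\xi_m$. If π has modes M′, put $(\xi\otimes\pi)_{(m,n)}=\xi_m\star\pi_n$. We regard emp as an invariant with a single mode ∗, and identify emp⊗π with π.

### Rules

Judgements have the form

$$\xi;W\vdash\{X\}\,C\,\{Y\},$$

where W⊆M is the set of modes in which C may wait for its environment. Every step must either *pay*, by lowering the credit, or *wait*. A paying step may change the mode. A waiting step must start in a mode in W and keep that mode.

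Formally, put

$$\mathsf{next}_m(Z)=\Diamond\max\big\{\mathsf{pay}(Z\star\bar\xi),\ [m\in W]\cdot(Z\star\xi_m)\big\}.$$

For a basic command B, the *step condition* $X\Rightarrow_B(X_K)_K$ in context ξ;W says that

$$(X\star\xi_m)(\sigma,g,\alpha)\ \le\ \sum_{K,\sigma'}\nu(K,\sigma')\,\mathsf{next}_m(X_K)(\sigma',g,\alpha)\tag{1}$$

for every mode m, resource (σ,g,α), and move ν of B at σ.

In the rules, an omitted context is ξ;W.

- **Skip.** {X}↓{X}.
- **Step.** From $X\Rightarrow_B(X_K)_K$ and {X_K}K{Y} for every continuation K, infer {X}B{Y}.
- **While.** Let B be `while b do C`. From {X}C{I} and $I\Rightarrow_B(X_K)_K$, where $X_\downarrow=Y$ and $X_{C;B}=X$, infer {I}B{Y}.
- **Seq.** From {X}C{Y} and {Y}D{Z}, infer {X}C;D{Z}.
- **Conseq.** One may decrease the precondition, increase the postcondition and enlarge W.
- **Sup.** From {X_j}C{Y} for all j, infer {sup_j X_j}C{Y}.
- **Frame.** From {X}C{Y}, infer {X⋆R}C{Y⋆R}.
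- **Widen.** From ξ;W ⊢ {X}C{Y}, infer ξ⊗π; W×M′ ⊢ {X}C{Y}.
- **Share.** From ξ⊗π; W×M′ ⊢ {X}C{Y}, infer $\xi;W\vdash\{X\star\bar\pi\}\,C\,\{Y\star\bar\pi\}$.
- **Par.** From ξ;W_i ⊢ {X_i}C_i{Y_i} for i=0,1, infer ξ;W ⊢ {X₀⋆X₁} C₀∥C₁ {Y}, provided that
  - (P1) W₀∩W₁ ⊆ W;
  - (P2) $Y_i\star\xi_m=0$ for i=0,1 and all $m\in W_{1-i}\setminus W$;
  - (P3) $Y_0\star Y_1\Rightarrow_{\downarrow\parallel\downarrow}Y$ in context ξ;W.

Condition (P1) prevents the two threads from waiting for each other. Condition (P2) prevents a thread from waiting for a sibling that has finished.

A derivation is *bounded* if all its assertions, including frames and invariants, are at most 1. It is *without waiting* if all its waiting sets are empty. A derivation of emp;W ⊢ {X}C{F}, over any ghost monoid, *proves* a function H on memories if

$$H(\sigma)\le\sup_{g,\alpha}X(\sigma,g,\alpha)\quad\text{for all }\sigma.$$

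### Main theorem

**Theorem 1.** Let C be a program, and let F and H map memories to [0,∞]. Consider derivations with a conclusion of the form emp;W ⊢ {X}C{F}.

- **(a)** H ≤ wp_strict(C,F) if and only if some derivation with W=∅ proves H.
- **(b)** If F≤1, then wp_fair(C,F)=wp_strict(C,F). Hence (a) holds for fair schedulers.
- **(c)** H ≤ wp_all(C,F) if and only if some derivation without waiting proves H.
- **(d)** If F≤1, then H ≤ wlp(C,F) if and only if some bounded derivation with W={∗} proves H.

Taking F=1 in (b), a program terminates almost surely from a set S of memories under every fair scheduler exactly when [S] is provable with W=∅.

Upper bounds that hold for every scheduler follow by complementation. For F≤1,

$$\sup_{\text{schedulers}}\big(\mathbb E[\text{payoff}]+\Pr[\text{fault}]\big)=1-\mathrm{wlp}(C,1-F).$$

Thus (d) is a sound and complete method for such bounds, with faults counted against the bound. No further separating connective is needed.

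## 4. Soundness

### Certificates

A *weighted resource* is a pair x=(r,v) with 0<v<∞. Weights multiply under composition. We write mem x, cr x and wt x for its memory, credit and weight. Define

$$(r,v)\models X\iff v<X(r).$$

Because the inequality is strict, x ⊨ sup_j X_j holds exactly when x ⊨ X_j for some j. Likewise, x ⊨ X⋆Y holds exactly when x=x₁x₂ for some x₁ ⊨ X and x₂ ⊨ Y.

A *certificate* for (ξ,W,Y) is a set of *nodes*. Each node z carries a program C_z, a weighted resource x_z, and a set W_z(t)⊆M for every live thread t of C_z. Every node must satisfy three conditions.

**(C1)** If C_z=↓, then x_z ⊨ Y.

**(C2)** If C_z≠↓, m∉W, y ⊨ ξ_m and x_z y is defined, then m∉W_z(t) for some live thread t.

**(C3)** Let y ⊨ ξ_m, and let f be a weighted resource such that T=x_z y f is defined. Let μ be a move of a live thread t at (C_z, mem T). Then there is a set O of *kept* outcomes of μ, and for each o∈O a node z_o, a mode m_o and $y_o\models\xi_{m_o}$, such that $T_o=x_{z_o}y_of$ is defined and

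$$o=(C_{z_o},\mathrm{mem}\,T_o),\qquad \sum_{o\in O}\mu(o)\,\mathrm{wt}\,T_o\ \ge\ \mathrm{wt}\,T .$$

Moreover, each o∈O does one of the following:

- It *pays*: cr T_o < cr T.
- It *waits*: cr T_o = cr T, m_o=m∈W_z(t), and $W_{z_o}(u)=W_z(u)$ for every live thread u≠t of C_z.

A judgement ξ;W ⊢ {X}C{Y} is *valid* if some certificate for (ξ,W,Y) has, for every x ⊨ X, an *entry* node with program C and resource x.

**Lemma 2.** Suppose $X\Rightarrow_B(X_K)_K$. Suppose a set of nodes contains a node with program K and resource x′ for every continuation K and every x′ ⊨ X_K. Then any node with program B, resource x ⊨ X and W_z(ε)=W satisfies (C1)–(C3), with successors in that set.

*Proof.* Only (C3) needs an argument. Write xy=((σ,g,α),v) and τ=mem f, and obtain ν from μ by (L). Since xy ⊨ X⋆ξ_m, the number v is strictly below the right side of (1). So we can choose finitely many pairs (K,σ′) in the support of ν, and numbers

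$$0<v_{K,\sigma'}<\mathsf{next}_m(X_K)(\sigma',g,\alpha)\qquad\text{with}\qquad\sum\nu(K,\sigma')\,v_{K,\sigma'}\ge v .$$

For each chosen pair, the definition of next gives g⇝g′, an ordinal β and a mode m′ with

$$((\sigma',g',\beta),v_{K,\sigma'})\models X_K\star\xi_{m'} .$$

Here either β<α, or β=α and m′=m∈W. Split this weighted resource as x′y′ with x′ ⊨ X_K and $y'\models\xi_{m'}$. Its product with f is defined, by (L) and g⇝g′.

Keep the outcome (K,σ′⊎τ), with the node for (K,x′), mode m′ and shared resource y′. These outcomes are distinct, so (L) gives the weight inequality. The outcome pays if β<α and waits otherwise. ∎

**Lemma 3.** Every rule preserves validity. A bounded derivation yields a certificate with all weights at most 1. A derivation without waiting yields one with all W_z(t) empty.

*Proof.* We give a construction for each rule. The last two claims follow by inspecting the constructions. *Exit nodes for Y* are nodes with program ↓, one for each x ⊨ Y.

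*Skip, Conseq, Sup.* Use the exit nodes, the same certificate, and the disjoint union of the certificates, respectively.

*Step.* Take the disjoint union of the certificates for the continuations, and add the nodes of Lemma 2.

*Seq.* Take the union of the two certificates, and append ";D" to the programs of the first. A node of the first with program ↓ has a resource satisfying Y. Replace it, both as a successor and as an entry, by the entry of the second certificate with that resource. A move that reaches such a node was made by the only live thread, so the condition on other threads in (C3) is vacuous.

*While.* Take the certificate of the body and append ";B" to its programs. Add exit nodes for Y. For each x ⊨ I, add a head node with program B, resource x and W_z(ε)=W. Replace the body's terminated nodes by head nodes, as for Seq. Lemma 2 applies to the head nodes.

*Frame.* Use pairs (z,x′) with x′ ⊨ R and x_z x′ defined. Such a pair has resource x_z x′, and the program and waiting sets of z. Conditions (C1) and (C2) are inherited. For (C3), apply (C3) of z with frame x′f.

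*Widen.* Keep the nodes and use the waiting sets W_z(t)×M′. Split a shared resource as y₁y₂ with y₁ ⊨ ξ_m and y₂ ⊨ π_n. Apply (C2) with y₁, and (C3) with y₁ and frame y₂f. Successors keep n and y₂.

*Share.* Use triples (z,n,y′) with y′ ⊨ π_n and x_z y′ defined. Such a triple has program C_z, resource x_z y′, and waiting sets

$$\{m:(m,n)\in W_z(t)\}.$$

Condition (C1) is immediate. Given y ⊨ ξ_m, apply (C2) and (C3) of z to yy′ in mode (m,n). Split each new shared resource into its ξ-part and its π-part, and put the latter in the successor triple. The totals T and T_o are unchanged. A waiting outcome keeps n, so it keeps the waiting sets of the other threads.

*Par.* Use exit nodes for Y, and pairs (z₀,z₁) whose resources compose. A pair has program $C_{z_0}\parallel C_{z_1}$ and resource $x_{z_0}x_{z_1}$. If both programs are ↓, give thread ε the waiting set W, and apply Lemma 2 using (P3).

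Otherwise give thread it the waiting set $W_{z_i}(t)$. For a move of thread it, apply (C3) of z_i with frame $x_{z_{1-i}}f$, and leave $z_{1-i}$ unchanged. This gives (C3).

For (C2), let m∉W, and let y ⊨ ξ_m compose with the pair's resource. It suffices to find i with $C_{z_i}\ne{\downarrow}$ and m∉W_i, because (C2) of z_i then applies.

- If neither program is ↓, (P1) gives such an i.
- If $C_{z_j}={\downarrow}$, then $x_{z_j}y\models Y_j\star\xi_m$, so this assertion is not zero. By (P2), $m\notin W_{1-j}$. Take i=1−j. ∎

### From certificates to expected values

**Lemma 4.** The "if" directions of Theorem 1(a), (c) and (d) hold. Moreover, if a bounded derivation with W=∅ proves H, then H ≤ wp_fair(C,F).

*Proof.* Take the certificate from Lemma 3. Fix (σ,g,α) and 0<v<X(σ,g,α). It suffices to show that every scheduler of the relevant class has value at least v from (C,σ).

Since X=X⋆emp, we can write ((σ,g,α),v)=xy with x ⊨ X and y ⊨ emp. Label the initial history by the entry for x together with y. Whenever the scheduler makes a move from a labelled history, apply (C3) with the unit frame of weight 1, and label the kept outcomes. All other histories are unlabelled.

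Let w(h)=wt(x_z y) if h has label (z,y), and w(h)=0 if h is unlabelled. By (C3), at every unfinished history,

$$w(h)\le\mathbb E[\,w(\text{next history})\mid h\,].\tag{2}$$

By (C1), w(h) is at most the payoff when h is terminated.

*Claim: if W=∅, no fair infinite run is labelled throughout.* Along a labelled run the credit never increases, so it is eventually constant. From then on every step waits. At such a time, (C2) gives a live thread t with ∗∉W_z(t). Waiting steps of other threads keep t live and keep its waiting set. A step of t could therefore not wait. So t never moves again, and the run is unfair. This proves the claim.

For a derivation without waiting, every labelled step pays, so no infinite run at all is labelled throughout.

In cases (a) and (c), the labelled histories of positive probability therefore form a well-founded tree. Well-founded induction using (2) gives w(h) ≤ 𝔼[payoff | h] on this tree. At the root this is the required bound. No boundedness was used.

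Now let the derivation be bounded. Let w_n∈[0,1] be the value of w after n steps, held constant once the run ends. By (2), 𝔼w_n ≥ v. Pointwise,

$$\limsup_n w_n\le\text{payoff}+[\text{the run is infinite and labelled throughout}].$$

By the reverse Fatou lemma, the right side has expectation at least v. This proves (d). If W=∅ and the scheduler is fair, the claim shows that the indicator vanishes almost surely. This proves the last statement. ∎

## 5. Completeness

Fix C and F. From now on, programs range over those built from the expressions of C and `true`. There are then countably many configurations.

A *ranking* consists of a set M of modes, a set W_t⊆M for every binary word t, and functions $V_{\alpha,m}$ from configurations to [0,∞], for countable α and m∈M. Put

$$U_\alpha=\sup_{\beta<\alpha,\ m\in M}V_{\beta,m}.$$

We require that W_ε is either ∅ or M, and that the following hold.

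**(R1)** $V_{\alpha,m}(\downarrow,\sigma)\le F(\sigma)$.

**(R2)** $W_{t0}\cap W_{t1}\subseteq W_t$. If $m\in W_{t(1-i)}\setminus W_t$ and $V_{\alpha,m}(c)>0$, then c has a live thread with prefix ti.

**(R3)** For every move μ of a live thread t at c,

$$V_{\alpha,m}(c)\le\mu\big(\max\{U_\alpha,\ [m\in W_t]\,V_{\alpha,m}\}\big).$$

We first turn any ranking into a derivation, and then construct optimal rankings.

### From rankings to derivations

**Lemma 5.** Every ranking yields a finite derivation of a judgement emp;W ⊢ {X}C{F} that proves $\sup_{\alpha,m}V_{\alpha,m}(C,\cdot)$. Here W=∅ if W_ε=∅, and W={∗} otherwise. The derivation is bounded if F and all $V_{\alpha,m}$ are at most 1. It is without waiting if all W_t are empty.

*Proof.* The ghost state will record only the current control state.

*Control maps.* Sequential contexts are given by E ::= [·] | E;D. For a program D and a word t, define a labelling κ_t(D) of the words with prefix t:

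- If D=E[D₀∥D₁], label t by fork(E), and use $\kappa_{ti}(D_i)$ on the words with prefix ti.
- Otherwise label t by run(D), and label its proper extensions idle.

The map κ_t is injective.

Suppose κ_t(D)⊆κ_ε(A). Since t is not labelled idle, all its proper prefixes are labelled by forks. So D is the component of A reached by following t through these forks. This has three consequences.

1. Replacing this component by D′ changes κ_ε(A) only on the words with prefix t, where it becomes κ_t(D′).
2. If D=E[B] with B basic, then t is live in A and its basic command is B.
3. If D=↓, then no live thread of A has prefix t.

*Ghost monoid.* Its elements are pairs (A,φ), where A is a program or ⊥, and φ is a partial labelling of words. If A≠⊥ we require φ⊆κ_ε(A). The product unites the labellings and keeps the program, if there is one. It is defined when at most one factor has a program, the labellings have disjoint domains, and the result satisfies the requirement. The unit is (⊥,∅).

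Let at_t(D) be the indicator of the resource (∅,(⊥,κ_t(D)),0). Define the invariant by

$$\xi_m(\sigma,(A,\emptyset),\alpha)=V_{\alpha,m}(A,\sigma)\qquad(A\ne\bot),$$

and let it be 0 elsewhere. Then at_t(D)⋆ξ_m equals $V_{\alpha,m}(A,\sigma)$ on resources (σ,(A,κ_t(D)),α) with A≠⊥, and is 0 elsewhere.

*Step conditions.* For every basic B, in context ξ;W_t we have

$$\mathrm{at}_t(E[B])\Rightarrow_B\big(\mathrm{at}_t(E[K])\big)_K.\tag{3}$$

To check (1), we may assume g=(A,κ_t(E[B])) with A≠⊥. Let A_K result from A by replacing the component at t by E[K].

Any ghost state that composes with g has no program and labels no word with prefix t. By consequence 1, g⇝(A_K,κ_t(E[K])). Hence

$$\mathsf{next}_m(\mathrm{at}_t(E[K]))(\sigma',g,\alpha)\ \ge\ \max\{U_\alpha,\ [m\in W_t]V_{\alpha,m}\}(A_K,\sigma').$$

By consequence 2, inequality (1) now follows from (R3).

*Derivations.* We show by induction on D that, for all t and E,

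$$\xi;W_t\vdash\{\mathrm{at}_t(E[D])\}\ D\ \{\mathrm{at}_t(E[\downarrow])\}.\tag{4}$$

- For ↓, use Skip.
- For D₁;D₂, use Seq, with context E[[·];D₂] for D₁ and context E for D₂.
- For a loop B, use While with I=at_t(E[B]). Its premises are (3) and the induction hypothesis for the body in context E[[·];B]. This covers `diverge`, whose body needs only Skip.
- For a primitive, conditional, probabilistic choice or atomic command, use Step with (3). Every continuation is a proper subprogram, ↓, or `diverge`.

It remains to treat D₀∥D₁. Use the induction hypothesis for D_i at ti with the empty context. Frame the left judgement with the indicator R of (∅,(⊥,{t↦fork(E)}),0). For all programs D₀′ and D₁′,

$$R\star\mathrm{at}_{t0}(D_0')\star\mathrm{at}_{t1}(D_1')=\mathrm{at}_t(E[D_0'\parallel D_1']).$$

So Par gives (4) once its side conditions are checked. Condition (P1) is the first part of (R2). Condition (P2) follows from the second part and consequence 3. Condition (P3) is (3) for ↓∥↓.

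Finally, apply Share to (4) with D=C, t=ε and the empty context. The postcondition $\mathrm{at}_\varepsilon(\downarrow)\star\bar\xi$ is at most F by (R1). The precondition has value $\sup_mV_{\alpha,m}(C,\sigma)$ at (σ,(C,κ_ε(C)),α). Conseq finishes the derivation. ∎

### Proof of Theorem 1(a) and (b)

Let t be live at c. A *t-phase* from c is a deterministic scheduling strategy that stops immediately after the first move of t, and all of whose runs are finite. Each of its runs therefore ends with that move or with a fault.

For a function U on configurations, let Φ_tU(c) be the infimum, over t-phases from c, of the expected value of U at the end of the phase. Faults count 0. If t is not live at c, put Φ_tU(c)=0.

For every move μ at c,

$$\Phi_tU(c)\le\begin{cases}\mu(U)&\text{if }\mu\text{ is a move of }t,\\ \mu(\Phi_tU)&\text{if }\mu\text{ is a move of another thread.}\end{cases}\tag{5}$$

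This is trivial if t is not live. Otherwise, in the first case μ is itself a phase. In the second case t is still live at every outcome of μ. Follow μ by a phase within δ of the infimum at each outcome, and let δ→0.

*The ranking.* The modes are all binary words and one extra mode, *end*. Let W_t be the set of words incomparable with t, so that W_ε=∅. By transfinite recursion define

$$V_{\alpha,\mathit{end}}(D,\sigma)=[D={\downarrow}]\,F(\sigma),\qquad V_{\alpha,t}=\Phi_tU_\alpha .$$

Condition (R1) is clear. For (R2), we have $W_{t0}\cap W_{t1}=W_t$, and $W_{t(1-i)}\setminus W_t$ is the set of words with prefix ti. Also $V_{\alpha,u}(c)>0$ forces u to be live at c. Condition (R3) is trivial for *end*. For the other modes it follows from (5), because distinct live threads are incomparable.

*Stabilisation.* The functions U_α increase with α, and $U_{\lambda+1}=U_\lambda$ for some countable λ. Otherwise, choose for every countable α a configuration c and a rational q with $U_\alpha(c)<q<U_{\alpha+1}(c)$. This would inject ω₁ into a countable set.

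Put U=U_λ. Since $U\ge V_{\lambda,m}$ for all m,

$$\Phi_tU\le U\ \text{ for all }t,\qquad F(\sigma)\le U(\downarrow,\sigma).\tag{6}$$

*A nearly optimal strictly fair scheduler.* Fix δ>0 and a sequence t₁,t₂,… in which every word occurs infinitely often. The scheduler works in rounds. In round k, it does nothing unless t_k is live at the current configuration c. If it is, the scheduler plays a t_k-phase whose expected final value of U is at most $U(c)+\delta2^{-k}$. Such a phase exists by (6).

Every round is finite on every run. A live thread stays live until it moves, so on an infinite run it moves by the end of its next round. Thus the scheduler is strictly fair.

Let c_k be the configuration after round k, and put U=0 after a fault. Then 𝔼U(c_k) ≤ U(C,σ)+δ for all k. By (6), the payoff is at most liminf_k U(c_k). Fatou's lemma and δ→0 give

$$\mathrm{wp}_{\rm strict}(C,F)(\sigma)\le U(C,\sigma)\le\sup_{\alpha,m}V_{\alpha,m}(C,\sigma).$$

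So the derivation of Lemma 5 proves wp_strict(C,F). Together with Lemma 4, this proves (a).

If F≤1, this derivation is bounded, so Lemma 4 gives wp_strict ≤ wp_fair. The reverse inequality holds because strictly fair schedulers are fair. This proves (b).

### Proof of Theorem 1(c) and (d)

For (c), use one mode and let every W_t be empty. Put V_α(↓,σ)=F(σ). At any other configuration c, put V_α(c)=inf_μ μ(U_α), where μ ranges over all moves at c. This is a ranking.

As above, it stabilises at a function U. This function satisfies F ≤ U(↓,·), and inf_μ μ(U) ≤ U(c) at every unfinished c. At step k, schedule a move with $\mu(U)\le U(c)+\delta2^{-k}$. The same Fatou argument gives wp_all(C,F) ≤ U(C,·). Now apply Lemma 5.

For (d), use one mode, let every W_t be M, and put V_α(D,σ)=wlp(D,F)(σ). Conditions (R1) and (R2) are immediate. Condition (R3) holds because a scheduler may play μ first and then play within δ of the infimum from each outcome. Apply Lemma 5 again. This completes the proof of Theorem 1. ∎

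## 6. Superlinearity under a resource invariant

In [1], superlinearity is available only after the resource invariant has been removed, and it needs an external proof of termination. Here it holds for a single thread, even one that waits for its environment.

In this section the ghost monoid is trivial, as in [1]. Call ξ *precise* if, for each memory σ, at most one pair (m,s) has ξ_m(s)>0 and mem s⊆σ, and every such s has credit 0. The convexity rule of [1] has a corresponding hypothesis. For a function H on memories, let H^α be the assertion that equals H at credit α and is 0 at other credits.

**Theorem 6.** Let ξ be precise, let 0<a₁,a₂<∞, and let H_j and F_j be functions on memories. If $\xi;W\vdash\{H_j^{\alpha_j}\}\,C\,\{F_j\}$ is valid for j=1,2, then so is

$$\xi;W\vdash\{(a_1H_1+a_2H_2)^{\alpha_1\oplus\alpha_2\oplus2}\}\ C\ \{a_1F_1+a_2F_2\}.$$

Soundness in Theorem 1(a) uses only validity. So this rule may be used anywhere in a derivation for (a) or (b).

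*Proof.* Multiplying all weights in the jth certificate by a_j reduces the claim to a₁=a₂=1.

A node of the new certificate consists of a nonempty set J⊆{1,2}, a countable ordinal γ, and a node z_j of the jth certificate for each j∈J. The z_j must have the same program and the same memory, which the new node inherits. Its weight and credit are

$$\sum_{j\in J}\mathrm{wt}\,x_{z_j}\qquad\text{and}\qquad\gamma\oplus\bigoplus_{j\in J}(\mathrm{cr}\,x_{z_j}\oplus1).$$

Its waiting sets are those of $z_{\min J}$.

For an entry of weight v<H₁(σ)+H₂(σ), let J={j : H_j(σ)>0}. Split v into positive numbers v_j<H_j(σ) for j∈J, take the corresponding entries, and put the unused credit in γ. Condition (C1) follows by addition. Condition (C2) is inherited, because composability depends only on memories.

For (C3), apply (C3) to every z_j with the same m, y, f and μ. Let J_o be the set of j that keep the outcome o, and keep o if J_o≠∅. By precision, the successors for j∈J_o have the same mode and, up to weight, the same shared resource. So their local memories agree too. Together with γ they form the successor node. Let y_o be the shared resource of largest weight. Adding the weight inequalities for j∈J gives the required one.

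Shared resources have credit 0, so no local credit increases. If J_o≠J, or if some component pays, the new credit is strictly smaller and o pays. Otherwise every component waits, and so does o. ∎

## 7. Examples and sharpness

Write ⟨n⟩ for the indicator of the resource with empty memory, unit ghost state and credit n. Write [x↦k] for the indicator of the resource that consists only of that memory cell.

### Almost-sure termination

For `while x=0 do atomic{ x:=1 [½] ↓ }`, work in context emp;∅ with the loop invariant

$$I=\sup_{k\ge0}\Big(\max\{[x\mapsto1],\ (1-2^{-k})[x\mapsto0]\}\star\langle2k+1\rangle\Big).$$

The body has precondition $\sup_{k\ge1}(1-2^{-k})[x\mapsto0]\star\langle2k\rangle$. A true guard and the body each pay one credit, and a false guard pays all that remains. The step condition for the body is the identity

$$1-2^{-k}=\tfrac12+\tfrac12(1-2^{-(k-1)}).$$

The continuation `diverge` has probability 0 and gets assertion 0. We obtain the postcondition [x↦1]. The supremum over credits proves termination with probability 1.

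### Passing an expectation through a busy-wait loop

Suppose {X}C{Y} and {Y}D{Z} are derivable in context emp;∅. Both programs may be concurrent and probabilistic. Using only these specifications, we verify

$$P=(C;\ \mathit{flag}:=1)\ \parallel\ ((\mathtt{while}\ \mathit{flag}=0\ \mathtt{do}\downarrow);\ D).$$

Assume the ghost monoid has four distinct tokens, whose indicators satisfy θ_i⋆θ_i=0. Use two modes:

$$\xi_0=[\mathit{flag}\mapsto0]\star\theta_1\star\theta_4,\qquad \xi_1=[\mathit{flag}\mapsto1]\star\theta_2\star\max\{Y\star\theta_4,\ \theta_3\}.$$

Import the two specifications by Widen, Frame and Conseq. For the left thread, with W₀=∅, we get

$$\{X\star\theta_2\star\langle2\rangle\}\ C\ \{Y\star\theta_2\star\langle2\rangle\}\ \mathit{flag}:=1\ \{\theta_1\star\langle1\rangle\}.$$

Here θ₂ excludes mode 1. The assignment pays, switches to mode 1 and deposits Y in the invariant.

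For the right thread, with W₁={0}, we get

$$\{\theta_3\star\langle1\rangle\}\ \mathtt{while}\ \mathit{flag}=0\ \mathtt{do}\downarrow\ \{Y\star\theta_4\}\ D\ \{Z\star\theta_4\}.$$

In mode 0 the loop waits. In mode 1 it pays and exchanges θ₃ for Y⋆θ₄.

Condition (P1) is trivial, (P2) holds because θ₁⋆ξ₀=0, and the last credit pays for the join. With Θ=θ₁⋆θ₂⋆θ₃⋆θ₄, the rules Par, Share and Conseq give

$$\mathrm{emp};\emptyset\vdash\{X\star[\mathit{flag}\mapsto0]\star\Theta\star\langle3\rangle\}\ P\ \{Z\star[\mathit{flag}\mapsto1]\star\Theta\}.$$

Fairness is essential here, since an unrestricted scheduler can run the waiting loop forever.

### Boolean invariants lose an exponential factor

Let B be

`atomic{ if x=0 then (x:=1; (↓ [½] free(0))) else ↓ }`,

where `free(0)` always faults. Let P_n be a parallel composition of n copies of B, and let σ₀={x↦0}. Only the first thread to run tosses the coin. So for F=1, all four values of P_n at σ₀ equal ½.

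**Proposition 7.** A bounded derivation for P_n in which all invariants are {0,1}-valued proves at most $2^{-n}$ at σ₀.

*Proof.* Consider a derived judgement ξ;W ⊢ {X}P{Y}, where P is a parallel composition of k≥1 copies of B. We show by induction on the derivation that $X(r)\le2^{-k}$ whenever ξ_m(s)=1, rs is defined and mem(rs)⊆σ₀.

For Step, the move of B at mem(rs) has mass at most ½, so (1) gives X(r)≤½. For Par, the bounds for the two premises multiply. Conseq, Sup and Frame preserve the bound. Seq can occur only with first program ↓, and then it reduces to Conseq by (C1). For Widen, discard the π-part of s. For Share, move the π-part of r into s.

For the final judgement, take s to be the unit resource. ∎

### Boundedness is necessary in Theorem 1(b)

Consider

`(while s=0 do (x:=2x [½] x:=0)) ∥ s:=1`

from x=1 and s=0, with F=|x|. Every fair run is finite. By König's lemma, a strictly fair scheduler has a finite tree of runs, so its expected payoff is 1. A fair scheduler may delay `s:=1` until x=0, which happens almost surely. Hence wp_strict=1 and wp_fair=0.
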